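\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lrg}{\operatorname{big}}

\begin{document}
\title{Erd\H{o}s--P\'{o}sa property for far-apart packings of constrained cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of cycles has the far-apart Erd\H{o}s--P\'{o}sa property if every graph contains either $k$ of its members at pairwise distance more than $d$, or $f(k)$ balls of radius $g(d)$ meeting all its members.
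Dejter and Neumann-Lara asked which residue classes of cycle lengths have the classical Erd\H{o}s--P\'{o}sa property.
We solve the far-apart version of their problem: cycles of length $r$ modulo $q$ have the far-apart property if and only if $q/\gcd(q,r)$ is $1$ or a power of an odd prime.
In particular, cycles of length $1$ modulo $15$ have the classical property but not the far-apart one.

More generally, we give a complete characterisation for cycles that have prescribed values in a finite abelian group, are long, and contain many prescribed vertices.
Radius $40d$ suffices in every positive case.
The main tool is a transfer theorem, proved by a minimax argument and a fixed-point argument, which converts classical Erd\H{o}s--P\'{o}sa theorems into far-apart ones.
It also applies to rooted planar minors.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'{o}sa~\cite{EP} proved that a graph without $k$ disjoint cycles has $\mathcal{O}(k\log k)$ vertices meeting all its cycles.
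Much later work asks which constraints on the cycles preserve such a duality.
It holds for cycles of length $0$ modulo $q$~\cite{Thomassen} and for long cycles through prescribed vertices~\cite{BJS}, and it fails for odd cycles~\cite{Reed}.
In 1988, Dejter and Neumann-Lara~\cite{DNL} asked for all pairs $(r,q)$ such that it holds for cycles of length $r$ modulo $q$.
Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} found the answer: $q/\gcd(q,r)$ must be odd and have at most two distinct prime divisors.

A more recent line of work strengthens the packing instead.
A \emph{distance-$d$ packing} is a collection of subgraphs at pairwise distance more than~$d$; for $d=1$, it is an \emph{induced packing}.
A class of subgraphs has the \emph{far-apart Erd\H{o}s--P\'{o}sa property} if there are functions $f$ and $g$ such that for all $k,d\geq1$, every graph has a distance-$d$ packing of $k$ members of the class, or at most $f(k)$ balls of radius $g(d)$ that together meet all members.
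Dujmovi\'{c}, Joret, Micek, and Morin~\cite{DJMM} established this property for cycles, and Chudnovsky et al.~\cite{CDJKMMS} extended it to long cycles.
A version for fat cycles is proved in~\cite{ABBD}.
For $d=1$, theorems with radius~$1$ are known for cycles and long cycles~\cite{AGHK}, long holes~\cite{CMPRR}, planar minors~\cite{CRT}, long $S$-cycles~\cite{AK}, and even cycles~\cite{AJKLP}.
Ahn and Kwon~\cite{AK} conjectured an extension of their theorem to all~$d$, and Ahn et al.~\cite{AJKLP} asked the same question for even cycles.

These results leave open which classical Erd\H{o}s--P\'{o}sa theorems have a far-apart version.
Some obstruction is to be expected, because Nguyen, Scott, and Seymour~\cite{NSS} showed that Menger's theorem has none.
We answer the question for cycles with modularity constraints.

\begin{theorem}\label{thm:mod}
Let $q\geq1$ and $r$ be integers.
The cycles of length $r$ modulo $q$ have the far-apart Erd\H{o}s--P\'{o}sa property if and only if $q/\gcd(q,r)$ is $1$ or a power of an odd prime.
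\end{theorem}

This is a special case of the following dichotomy.
Fix a finite abelian group $\Gamma$, a non-empty set $A\subseteq\Gamma$, and integers $\ell\geq3$ and $s\geq0$.
Given a graph $G$, a labelling $\gamma\colon E(G)\to\Gamma$, and a set $S\subseteq V(G)$, a cycle is \emph{allowable} if the sum of its labels is in $A$, its length is at least~$\ell$, and it has at least $s$ vertices in $S$.
Let
\[
N:=\{g\in\Gamma:\gen{g}\cap A=\emptyset\},
\]
where $\gen{g}$ is the subgroup generated by $g$.
We write $B_G(X,R)$ for the set of vertices at distance at most $R$ from $X$.

\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{case:zero} $0\in A$, or
\item\label{case:odd} $s=0$ and $N$ is a subgroup of $\Gamma$ of odd index.
\end{enumerate}
Then there is a function $f$ such that for all $k,d\geq1$ and every $(G,\gamma,S)$, the graph $G$ has either a distance-$d$ packing of $k$ allowable cycles or a set $X$ of at most $f(k)$ vertices such that $G-B_G(X,40d)$ has no allowable cycle.

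If neither \ref{case:zero} nor \ref{case:odd} holds, then for all $m,R\geq1$ there is $(G,\gamma,S)$ with no distance-$2$ packing of three allowable cycles such that $G-B_G(X,R)$ has an allowable cycle whenever $\abs{X}\leq m$.
\end{theorem}

Thus, in the negative cases, it does not help to let both the number and the radius of the balls depend on both $k$ and $d$.
Theorem~\ref{thm:mod} answers the question of Ahn et al.\ on even cycles.
For trivial $\Gamma$ and $s=1$, Theorem~\ref{thm:main} gives the duality conjectured by Ahn and Kwon, with a radius independent of $\ell$, although not their conjectured bound on $f$.
We do not recover radius~$1$ for $d=1$, and our proof is not algorithmic.

The positive part follows from a general transfer theorem, Theorem~\ref{thm:transfer}, which is not restricted to cycles.
An \emph{$S$-rooted $g$-grid} is a minor model of the $g\times g$ grid in which each branch set of the first column meets $S$.

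\begin{theorem}\label{thm:rooted}
For every $g\geq1$, there is a function $f$ with the following property.
Let $G$ be a graph, let $S\subseteq V(G)$, and let $\cF$ be a family of connected subgraphs of $G$, each meeting $S$.
Suppose that every subgraph of $G$ with an $S$-rooted $g$-grid contains a member of $\cF$.
Then for all $k,d\geq1$, there is either a distance-$d$ packing of $k$ members of $\cF$ or a set $X$ of at most $f(k)$ vertices such that $B_G(X,40d)$ meets every member.
\end{theorem}

For example, $\cF$ may consist of the models of a connected plane graph in which the branch sets of some prescribed vertices on the outer face meet $S$; see~\cite{MSW}.

\subsection{Proof overview}

Let $\cF$ be a family of connected subgraphs with the classical Erd\H{o}s--P\'{o}sa property, and suppose that few balls cannot meet all its members.
The idea is to turn conflicts between members into shorter members.

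\paragraph{Windows and meshes.}
A \emph{window} is a portion of a member that carries its essential feature, such as a vertex of $S$ or a subpath whose value is not in $N$.
A \emph{mesh} consists of many disjoint windows, all crossed by many disjoint trees.
We call $\cF$ \emph{local} if every member with many conflicts has a window with a moderate amount of conflict, and every large mesh contains a member.
The paths between two given sets are not local, because their two ends cannot be captured in a small window.

\paragraph{Spread bundles.}
We first find a random bundle of many disjoint members that is unlikely to come near any given vertex.
By the minimax theorem, it suffices to find a bundle that avoids most of a given weight function on the vertices.
If the members at hand are too heavy, we build new ones from meshes formed by light windows and light balls.

\paragraph{Choosing the windows.}
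Two independent bundles may still be close, each pair at a different place.
We therefore shorten every member to a window whose probability of conflict with the other \emph{shortened} members is small but not negligible.
This requirement is circular, and we meet it with Kakutani's fixed-point theorem.
Topological balancing arguments have appeared before in the piercing of $d$-intervals~\cite{Kaiser}.
The lower bound on the conflict probability produces meshes, and the upper bound lets us select them far apart.
Spreadness ensures that the short paths realising the conflicts create few new conflicts.

\paragraph{Cycles in a mesh.}
It remains to show that allowable cycles are local.
From a mesh we obtain a wall with zero values and many non-zero handles, and we join the handles into a cycle.
This step follows the strategy developed for disjoint packings in~\cite{TY,GHKKO,GHKOY}.
In the cases not covered by \ref{case:zero} and~\ref{case:odd}, allowable cycles can encode the counterexample of~\cite{NSS}.

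\subsection{Organisation}

Section~\ref{sec:prelim} collects notation and known results.
Section~\ref{sec:mesh} defines local families and states the transfer theorem, which is proved in Sections~\ref{sec:spread} and~\ref{sec:packing}.
Section~\ref{sec:cycles} constructs cycles in meshes.
Section~\ref{sec:proof} proves Theorems~\ref{thm:mod}--\ref{thm:rooted}, and Section~\ref{sec:last} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, \emph{disjoint} means vertex-disjoint, and $[n]:=\{1,\ldots,n\}$.
For a subgraph $H$, we write $B_G(H,r)$ for $B_G(V(H),r)$.
The subpath of a path $P$ between $u$ and $v$ is denoted by $uPv$.
For $Z\subseteq V(G)$, a \emph{$Z$-path} is a path of length at least one that meets $Z$ exactly in its ends.
If the edges are labelled by an abelian group, the \emph{value} of a subgraph is the sum of the labels of its edges.

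A \emph{separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$.
Its \emph{separator} is $V(G_1\cap G_2)$, and its \emph{order} is the size of the separator.
A \emph{tangle of order $\theta$} is a set $\mathcal{T}$ containing one of $(G_1,G_2)$ and $(G_2,G_1)$ for each separation of order less than $\theta$, such that no first side contains all vertices of $G$ and no three first sides have union $G$.

The \emph{elementary $r$-wall} has vertex set $[2r]\times[r]$, all edges $(x,y)(x+1,y)$, and the edges $(x,y)(x,y+1)$ with $x+y$ even.
Its \emph{row} $y$ is the path on the vertices with second coordinate $y$, and its \emph{column} $j$ is the path on the vertices with first coordinate $2j-1$ or $2j$.
An \emph{$r$-wall} is a subdivision of this graph, and the original vertices are its \emph{nails}.
Each nail lies in one row and one column, and each row shares two nails with each column.

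\begin{theorem}[Robertson, Seymour, and Thomas~\cite{RST}]\label{thm:wall}
For every $r$, there is $\theta$ such that if $\mathcal{T}$ is a tangle of order at least $\theta$ in $G$, then $G$ has an $r$-wall $W$ such that $G_2$ contains a row of $W$ for every $(G_1,G_2)\in\mathcal{T}$ of order less than $r$.
\end{theorem}

\begin{theorem}[Marx, Seymour, and Wollan~\cite{MSW}]\label{thm:MSW}
For every $g$, there is $\theta\geq g$ with the following property.
If $\mathcal{T}$ is a tangle of order at least $\theta$ in $G$, and no $(G_1,G_2)\in\mathcal{T}$ of order less than $g$ satisfies $S\subseteq V(G_1)$, then $G$ has an $S$-rooted $g$-grid.
\end{theorem}

This is stated in~\cite{MSW} for $\abs{S}=g$.
In general, the hypothesis says that $S$ has rank at least $g$ in the matroid of the tangle~\cite[Section~12]{GMX}, and we pass to an independent subset of size $g$.

\begin{theorem}[Thomassen~\cite{Thomassen}]\label{thm:Thomassen}
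For every subcubic planar graph $H$ and every $q\geq1$, every sufficiently large wall contains a subdivision of $H$ in which each subdivided edge has length divisible by~$q$.
\end{theorem}

The following consequence is known; see~\cite{Ulmer}.

\begin{corollary}\label{cor:zero}
For every finite abelian group $\Gamma$ and every $r$, every sufficiently large $\Gamma$-labelled wall $W$ contains an $r$-wall whose nails are nails of $W$ and whose subdivided edges have value $0$.
\end{corollary}
\begin{proof}
The elementary $r$-wall is a subgraph of a cubic planar graph.
It therefore suffices to find, for each cubic planar $H$, a subdivision of $H$ whose subdivided edges have value $0$.
For $\Gamma=\ZZ_q$, replace each edge by a path of length congruent to its label and apply Theorem~\ref{thm:Thomassen}.
For $\Gamma=\Gamma_1\times\Gamma_2$, we use induction.
Let $H'$ be a cubic planar graph containing a wall that is large enough for $H$ and $\Gamma_2$.
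Find a $\Gamma_1$-zero subdivision of $H'$, and inside it a $\Gamma_2$-zero subdivision of $H$.
As $H$ is cubic, each subdivided edge of the latter is a union of subdivided edges of the former.
\end{proof}

\begin{theorem}[Wollan~\cite{Wollan}]\label{thm:Wollan}
Let $G$ be labelled by an abelian group and let $Z\subseteq V(G)$.
For every $n\geq1$, there are either $n$ disjoint $Z$-paths of non-zero value or at most $50n^4$ vertices meeting all such paths.
\end{theorem}

\begin{theorem}[Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY}]\label{thm:GHKOY}
Let $\Gamma_1,\ldots,\Gamma_m$ be abelian groups, let $\Omega_j\subseteq\Gamma_j$ be finite sets, and let $A^*:=\prod_j(\Gamma_j\setminus\Omega_j)$.
Suppose that
\begin{enumerate}[label=(\arabic*)]
\item $\gen{2x}$ meets $A^*$ for every $x\in A^*$, and
\item whenever $\gen{x,y,z}$ meets $A^*$, so does one of $\gen{x,y}$, $\gen{y,z}$, and $\gen{x,z}$.
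\end{enumerate}
Then there is a function $\varphi$ such that for every $k$, every $\prod_j\Gamma_j$-labelled graph has either $k$ disjoint cycles with values in $A^*$ or at most $\varphi(k)$ vertices meeting all such cycles.
\end{theorem}

\begin{theorem}[Nguyen, Scott, and Seymour~\cite{NSS}]\label{thm:NSS}
For all $m,R\geq1$, there is a graph $G_0$ with sets $S_1,S_2\subseteq V(G_0)$ such that no three paths from $S_1$ to $S_2$ form a distance-$2$ packing, but $G_0-B_{G_0}(X,R)$ has a path from $S_1$ to $S_2$ whenever $\abs{X}\leq m$.
\end{theorem}

We also use the minimax theorem and Kakutani's theorem~\cite{Kakutani}.
The latter states that a set-valued map from a non-empty compact convex set in $\mathbb{R}^n$ to itself has a fixed point, provided that its graph is closed and its values are non-empty and convex.

\section{Windows and meshes}\label{sec:mesh}

Let $G$ be a graph.
A \emph{probe} is a tree $T$ in $G$ with a linear order on $V(T)$ in which every initial segment induces a subtree of $T$.
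If $T$ meets a subgraph $U$, then the \emph{foot of $T$ on $U$} is the first vertex of $T$ that lies in $U$.

For each connected subgraph $H$ and each $r\geq0$, we fix a probe $T_r(H)$ with vertex set $B_G(H,r)$ as follows.
Start with a spanning tree of $H$ in breadth-first order.
Then add the other vertices in order of their distance from $H$, joining each to a neighbour closer to $H$.
If $T_r(H)$ meets $U$, then the path of $T_r(H)$ from its foot on $U$ to $H$ has length at most $r$.
We call this possibly trivial path the \emph{link} from $H$ to $U$.
The spanning tree of $H$ together with any set of links is a probe in the inherited order.
If it includes the link to $U$, then it has the same foot on $U$ as $T_r(H)$.

A \emph{window} is a tuple $(D,U_1,Y_1,U_2,Y_2)$, where $D$ is a connected subgraph, called the \emph{body}, $U_1$ and $U_2$ are subgraphs of $D$, and $Y_j\subseteq V(U_j)$.
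A probe \emph{fits side $j$} of the window if it meets $U_j$ and its foot on $U_j$ is in $Y_j$.
A \emph{mesh of order $t$} consists of
\begin{itemize}
\item $t$ windows with pairwise disjoint bodies, and
\item for each $j\in[2]$, a set of $t$ pairwise disjoint probes, each fitting side $j$ of all $t$ windows.
\end{itemize}
Probes for different sides may intersect.
The \emph{union} of the mesh is the union of its bodies and probes.

A \emph{weighting} $\mu$ assigns a non-negative weight to each probe.
We write $\mu[H]$ for the total weight of the probes meeting $H$.
Let $\cF$ be a family of connected subgraphs of $G$, called \emph{members}, and let $c$ and $t$ be positive integers.
We say that $\cF$ is \emph{$(c,t)$-local} if there is a set $\cW$ of windows satisfying the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let $M$ be a member and let $\mu$ be a weighting with $\mu[v]\leq1$ for all $v\in V(M)$.
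If $\mu[M]>c$, then $\cW$ has a window with body $D\subseteq M$ such that $\mu[D]\leq c$ and, for each $j\in[2]$, the probes fitting side $j$ have total weight at least $1$.
\item\label{L2} The union of every mesh of order $t$ with windows in $\cW$ contains a member.
\end{enumerate}
A function $\varphi$ with $\varphi(k)\geq k$ is a \emph{gap function} for $\cF$ if for every $k$, every subgraph $G'$ of $G$ contains either $k$ disjoint members or at most $\varphi(k)$ vertices meeting all members contained in $G'$.

\begin{theorem}[Transfer theorem]\label{thm:transfer}
For all $c$, $t$, and $\varphi$, there is a function $f$ with the following property.
If $\cF$ is a $(c,t)$-local family in $G$ with gap function $\varphi$, then for all $k,d\geq1$, there is either a distance-$d$ packing of $k$ members or a set $X$ of at most $f(k)$ vertices such that $B_G(X,40d)$ meets every member.
If $\varphi$ is bounded by a polynomial, then so is $f$.
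\end{theorem}

To verify~\ref{L2}, we will use the tangle of a mesh.

\begin{lemma}\label{lem:tangle}
Suppose that $G$ contains a mesh of order $t\geq3$.
For every set $X$ of fewer than $t$ vertices, all bodies avoiding $X$ lie in one component $\lrg(X)$ of $G-X$.
The separations $(G_1,G_2)$ of order less than $\lfloor t/3\rfloor$ with $\lrg(V(G_1\cap G_2))\subseteq G_2$ form a tangle.
\end{lemma}
\begin{proof}
Some probe for side $1$ avoids $X$, and it meets every body.
This proves the first statement.
Given three separations as in the second statement, some body avoids all three separators, and hence is disjoint from all three first sides.
\end{proof}

\section{Spread bundles}\label{sec:spread}

In this section and the next, $\cF$ is a $(c,t)$-local family in $G$ with gap function $\varphi$, and all windows are taken from a set $\cW$ satisfying \ref{L1} and~\ref{L2}.
A \emph{$K$-bundle} is a sequence of $K$ disjoint members.
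A probability distribution on $K$-bundles is \emph{$(\rho,\varepsilon)$-spread} if for every vertex $v$, the ball $B_G(v,\rho)$ meets the random bundle with probability at most $\varepsilon$.

\begin{proposition}\label{prop:spread}
Let $K,\rho\geq1$ be integers and let $0<\varepsilon\leq1$.
Let
\[
n:=2\varphi(K)+1,\qquad L:=\lceil nt(c+1)/\varepsilon\rceil,\qquad K_0:=K+nt+t(2L)^{2t}.
\]
Then there is either a $(\rho,\varepsilon)$-spread distribution on $K$-bundles or a set $X$ of at most $4ntL+\varphi(K_0)$ vertices such that $B_G(X,5\rho)$ meets every member.
\end{proposition}
\begin{proof}
Suppose that there is no such $X$.
Let $w$ be a non-negative function on $V(G)$ with total weight $L$.
By the minimax theorem, it suffices to find a $K$-bundle whose union $H$ satisfies $w(B_G(H,\rho))\leq nt(c+1)$, because this is at most $\varepsilon L$.

Let $\theta:=1/(4nt)$ and call a vertex $x$ \emph{heavy} if $w(B_G(x,2\rho))>\theta$.
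Let $X_0$ be a maximal set of heavy vertices at pairwise distance more than $4\rho$.
Then $\abs{X_0}\leq L/\theta=4ntL$, and $B_G(X_0,4\rho)$ contains all heavy vertices.
By our assumption and the definition of $\varphi$, the graph $G-B_G(X_0,5\rho)$ contains $K_0$ disjoint members.
No vertex within distance $\rho$ of these members is heavy.

Let $\mu$ give weight $w(x)$ to $T_\rho(x)$ for each vertex $x$.
Then $\mu[H]=w(B_G(H,\rho))$ for every subgraph~$H$, and $\mu[v]\leq\theta\leq1$ for each vertex $v$ of our members.
If $K$ of the members satisfy $\mu[M]\leq c$, then they form the desired bundle, since $K\leq n$.
Otherwise, \ref{L1} gives windows in $K_0-K$ of the members.

We build $n$ meshes of order $t$, one after another, using each of these windows at most once.
All probes will have the form $T_\rho(x)$, and their centres $x$ will be at pairwise distance more than $2\rho$.
Note that the centre of a probe fitting one of our windows is not heavy.

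Suppose that fewer than $n$ meshes have been built.
At least $t(2L)^{2t}$ windows are unused.
Choose $t$ new centres for each side independently, taking $x$ with probability $w(x)/L$.
An unused window \emph{accepts} this choice if each new probe fits the corresponding side, and each new centre is at distance more than $2\rho$ from all other old and new centres.
Expose the new centres one at a time.
As long as acceptance is possible, the earlier centres exclude vertices of total weight at most $2nt\theta=1/2$, while the centres of fitting probes have total weight at least $1$.
Thus, each unused window accepts with probability at least $(2L)^{-2t}$.
Some choice is therefore accepted by $t$ windows, and this gives the next mesh.

Let $H'$ be the union of the $n$ meshes.
The bodies are pairwise disjoint and so are the probes, so each vertex lies in at most two meshes.
Each mesh contains a member by~\ref{L2}.
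As $n>2\varphi(K)$, no $\varphi(K)$ vertices meet all members in $H'$, and hence $H'$ contains a $K$-bundle.
Finally, $w(B_G(H',\rho))\leq n(tc+2t\theta)\leq nt(c+1)$.
\end{proof}

\section{Large far-apart packings}\label{sec:packing}

Fix $k,d\geq1$ and let
\begin{gather*}
p:=\frac{1}{300c^2tk},\qquad \eta:=\frac{1}{100tk},\qquad \alpha:=\frac{1}{8t},\qquad \zeta:=\frac{(p/4)^t}{4t^2},\\
n:=\Big\lfloor\frac{c}{\alpha\zeta}\Big\rfloor+1,\qquad K:=8tn^{2t},\qquad \varepsilon:=\frac{p^2}{n}.
\end{gather*}
These numbers do not depend on $d$, and both $K$ and $1/\varepsilon$ are bounded by polynomials in $k$.
Hence, Theorem~\ref{thm:transfer} follows from Proposition~\ref{prop:spread} with $\rho=8d$ and the next proposition.

\begin{proposition}\label{prop:packing}
If there is an $(8d,\varepsilon)$-spread distribution $\beta$ on $K$-bundles, then there is a distance-$d$ packing of $k$ members.
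\end{proposition}

From now on, we fix such a distribution $\beta$ and consider only bundles in its support.

\subsection{Choosing the windows}

Let $\bM=(M_1,\ldots,M_K)$ be a bundle.
An \emph{option} for $(\bM,i)$ is either $M_i$ itself or a window whose body is contained in $M_i$.
In the first case, the option is \emph{full} and its body is $M_i$.
Options for different pairs $(\bM,i)$ are regarded as distinct.
A set of vertices is \emph{scattered} if it has at most $n$ elements and they are at pairwise distance more than $8d$.

A \emph{profile} consists of a probability distribution $\sigma_{\bM,i}$ on the options for each pair $(\bM,i)$, and a probability distribution $\tau_\bM$ on the scattered sets for each $\bM$.
Given a profile, a \emph{random option of $\bM$} is obtained by choosing $i\in[K]$ uniformly and then sampling from $\sigma_{\bM,i}$.
A \emph{random option} is a random option of a bundle sampled from $\beta$, and we denote its distribution by $\nu$.
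Since $\beta$ is spread,
\begin{equation}\label{eq:spread}
\text{for each vertex $v$, the body of a random option meets $B_G(v,8d)$ with probability at most $\varepsilon$.}
\end{equation}
The \emph{load} of a vertex $x$ in $\bM$ is the probability that the body of a random option of $\bM$ meets $B_G(x,2d)$.
We say that $x$ is \emph{crowded} in $\bM$ if its load exceeds $\zeta$.

For each bundle $\bM$, define a weighting $\mu_\bM$ as the sum of the following contributions.
\begin{itemize}
\item Each option $\omega'$ of any bundle, with body $D'$, contributes the \emph{long probe} $T_d(D')$ with weight $\nu(\omega')/p$.
\item Each vertex $x$ contributes the \emph{short probe} $T_{2d}(x)$ with weight $\alpha$ times the probability that $x$ belongs to a set sampled from $\tau_\bM$.
\end{itemize}
We remember the option or vertex from which each contribution comes.

\begin{lemma}\label{lem:fixed}
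There is a profile with the following properties for every bundle $\bM$.
\begin{enumerate}[label=(\roman*)]
\item\label{fix1} If an option of $\bM$ has positive probability, then its body $D$ satisfies $\mu_\bM[D]\leq c$.
If it is a window, then for each $j\in[2]$, the probes fitting side $j$ have $\mu_\bM$-weight at least $1$.
\item\label{fix2} There is a set $X_\bM$ of at most $n$ vertices such that $B_G(X_\bM,8d)$ contains every vertex crowded in~$\bM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a profile, call an option of $\bM$ \emph{admissible} if it satisfies the inequalities in~\ref{fix1}.
A scattered set has at most one vertex in any ball of radius $2d$.
Together with~\eqref{eq:spread}, this gives $\mu_\bM[v]\leq\varepsilon/p+\alpha\leq1$ for every vertex $v$.
By~\ref{L1}, each pair $(\bM,i)$ has an admissible option.

Map the profile to the set of all profiles in which each $\sigma_{\bM,i}$ is supported on these admissible options, and each $\tau_\bM$ is supported on scattered sets of maximum total load in $\bM$.
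Here admissibility and loads are computed from the given profile.
The values of this map are non-empty and convex.
Its graph is closed, because there are finitely many options and scattered sets, and each condition is a finite system of non-strict inequalities between continuous functions of the profile.
By Kakutani's theorem, there is a fixed point, and it satisfies~\ref{fix1}.

Consider the total weight of the short probes of $\mu_\bM$ that meet the body of a random option of~$\bM$.
Its expectation is at most $c$ by~\ref{fix1}.
This expectation also equals $\alpha$ times the expected total load of a set sampled from $\tau_\bM$.
By the choice of $\tau_\bM$, every scattered set thus has total load at most $c/\alpha<n\zeta$.
Let $X_\bM$ be a maximal scattered set of crowded vertices.
Then $\abs{X_\bM}<n$, so maximality gives~\ref{fix2}.
\end{proof}

\subsection{Extracting the packing}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
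Fix a profile as in Lemma~\ref{lem:fixed}, and consider only options of positive probability.
Counting long probes in Lemma~\ref{lem:fixed}\ref{fix1}, we see that
\begin{equation}\label{eq:degree}
\text{for each option with body $D$, a random body meets $B_G(D,d)$ with probability at most $cp$,}
\end{equation}
where a \emph{random body} is the body of a random option.

For a window $\omega$ of a bundle $\bM$, a \emph{contact} of $\omega$ is a pair $(T,j)$, where $T$ is a long or short probe of $\mu_\bM$ that fits side $j$ of $\omega$.
Its \emph{weight} is the weight of $T$ in $\mu_\bM$, and its \emph{foot} is the foot of $T$ on $U_j$.
A full option has no contacts.
For a vertex $v$, let $\lambda(v)$ be the expected total weight of the contacts with foot $v$ of a random option.
Then $\lambda(V(G))\leq2c$.
An option with body $D$ is \emph{quiet} if $\lambda(B_G(D,5d))\leq\eta$.
By~\eqref{eq:spread}, the expectation of $\lambda(B_G(D,5d))$ is at most $2c\varepsilon$.
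So a random option fails to be quiet with probability at most $2c\varepsilon/\eta$.

We choose the $k$ members one at a time.
Each will be contained in the union of at most $3t$ bodies of quiet options and at most $2t^2$ links.
Each of these links has length at most $2d$, and one of its ends, its foot, lies in one of these bodies.
Suppose that fewer than $k$ members have been chosen, and call the corresponding bodies, links, and feet \emph{old}.

An option is \emph{bad} if it is not quiet, or its body is within distance $d$ of an old body, or its body is within distance $3d$ of an old foot.
By \eqref{eq:spread} and~\eqref{eq:degree}, a random option is bad with probability at most
\begin{equation}\label{eq:bad}
\frac{2c\varepsilon}{\eta}+3tk\cdot cp+2t^2k\varepsilon\leq\frac{1}{50c}.
\end{equation}
The body of an option that is not bad is at distance more than $d$ from all old bodies and links.
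If some full option is not bad, then we take it as the next member.
Thus, we may assume that every option that is not bad is a window.

A contact $(T,j)$ is \emph{spoiled} if one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Its foot is within distance $5d$ of an old body.
\item\label{S2} $T$ is a long probe coming from a bad option.
\item\label{S3} $T$ is a long probe coming from an option of a bundle $\bM'$, and the foot is crowded in $\bM'$.
\end{enumerate}

\begin{claim}\label{clm:spoiled}
The expected total weight of the spoiled contacts of a random option is less than $1/10$.
\end{claim}
\begin{subproof}
Since the old bodies come from quiet options, \ref{S1} contributes at most $3tk\eta=3/100$.

For \ref{S2} and~\ref{S3}, fix an option $\omega'$ of a bundle $\bM'$.
Its long probe has weight $\nu(\omega')/p$ and forms at most two contacts with any option.
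By~\eqref{eq:degree}, it meets a random body with probability at most $cp$.
Summing over all bad $\omega'$ and using~\eqref{eq:bad}, we see that \ref{S2} contributes at most $2c/(50c)=4/100$.
If this probe forms a contact satisfying~\ref{S3}, then the random body meets $B_G(X_{\bM'},8d)$.
By~\eqref{eq:spread}, this has probability at most $n\varepsilon$.
Summing over all $\omega'$, we see that \ref{S3} contributes at most $2n\varepsilon/p=2p<1/100$.
\end{subproof}

By \eqref{eq:bad}, Claim~\ref{clm:spoiled}, and Markov's inequality, with probability at least $1/2$ a random option is not bad and its spoiled contacts have total weight at most $1/2$.
Hence, some bundle $\bM$ has such an option for at least $K/2$ indices $i$.
Choose one for each of these indices.
On each side of each chosen window, the unspoiled contacts have weight at least $1/2$, so either the long ones or the short ones have weight at least $1/4$.
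We keep a set $\mathcal{A}$ of $K/8=tn^{2t}$ windows that agree on this type for both sides.
Their bodies are pairwise disjoint, because they lie in distinct members of $\bM$.

For each side $j$, we sample $t$ probes, independently of the other side.
\begin{itemize}
\item If side $j$ is short, choose $t$ short probes independently, with probabilities proportional to their weights in $\mu_\bM$.
A window in $\mathcal{A}$ \emph{accepts} them if they form unspoiled contacts with its side $j$ and their centres are at pairwise distance more than $4d$.
\item If side $j$ is long, sample a bundle $\bM'$ from $\beta$, and then choose $t$ independent random options of~$\bM'$.
A window in $\mathcal{A}$ \emph{accepts} their long probes if these form unspoiled contacts with its side $j$, the $t$ options have distinct indices, and the foot of each contact is at distance more than $2d$ from the bodies of the other $t-1$ options.
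\end{itemize}

\begin{claim}\label{clm:accept}
For each side, each window in $\mathcal{A}$ accepts with probability at least $n^{-t}$.
\end{claim}
\begin{subproof}
The short probes have total weight at most $\alpha n$.
Those with centres in a given ball of radius $4d$ have weight at most $\alpha$.
So for a short side, the probability is at least
\[
\Big(\frac{1/4-t\alpha}{\alpha n}\Big)^t=(t/n)^t\geq n^{-t}.
\]

Now consider a long side $j$.
Let $\pi(\bM')$ be the probability that a random option of $\bM'$ gives an unspoiled contact with side $j$.
Its expectation over $\bM'$ is at least $p/4$.
By convexity, all $t$ options give unspoiled contacts with probability at least $(p/4)^t=4t^2\zeta$.
Two given options have the same index with probability $1/K\leq\zeta$.
Next, condition on $\bM'$ and on one option that gives an unspoiled contact.
Its foot is not crowded in $\bM'$, so the body of another given option is within distance $2d$ of it with probability at most $\zeta$.
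Hence, the window accepts with probability at least $4t^2\zeta-2t^2\zeta\geq\zeta\geq1/n$.
\end{subproof}

As $\abs{\mathcal{A}}=tn^{2t}$, some outcome is accepted on both sides by $t$ windows of $\mathcal{A}$.
Trim each sampled probe $T_r(H)$ for side $j$ to the spanning tree of $H$ and the $t$ links to the subgraphs $U_j$ of these windows.
The trimmed probe still fits side $j$ of all $t$ windows.

The trimmed probes for one side are pairwise disjoint.
For a short side, this follows from the distances between the centres.
For a long side, let $D'$ and $D''$ be the bodies of two of the sampled options.
They are disjoint, because they lie in distinct members of $\bM'$.
Each link from $D'$ has length at most $d$ and its foot is at distance more than $2d$ from $D''$, so it avoids $B_G(D'',d)=V(T_d(D''))$.
The same holds with $D'$ and $D''$ exchanged.

We have found a mesh of order $t$, and by~\ref{L2} its union contains a member.
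This union consists of at most $2t^2$ links and of subgraphs of at most $3t$ bodies.
The corresponding options are not bad, by the choice of $\mathcal{A}$ and~\ref{S2}.
So they are quiet, and their bodies are at distance more than $d$ from all old bodies and links.
By~\ref{S1}, each new link is at distance more than $3d$ from the old bodies, and hence at distance more than $d$ from the old links.
We take this member as the next one, which completes the proof.
\end{proof}

\section{Cycles in a mesh}\label{sec:cycles}

Throughout this section, $\Delta$ is an abelian group with no element of order $2$, and $\delta\colon E(G)\to\Delta$ is a labelling.
The words \emph{zero} and \emph{non-zero} refer to $\delta$.
A window $(D,U_1,Y_1,U_2,Y_2)$ is \emph{non-zero} if $D$ is a path, $U_1$ and $U_2$ are disjoint subpaths of $D$, and $y_1Dy_2$ is non-zero for all $y_1\in Y_1$ and $y_2\in Y_2$.
Our goal is the following proposition.

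\begin{proposition}\label{prop:cycle}
For every finite abelian group $\Gamma$ and every $z\geq1$, there is $t$ with the following property.
Suppose that $G$ contains a mesh of order $t$ whose windows are non-zero, and let $\gamma\colon E(G)\to\Gamma$.
Then there are disjoint non-zero paths $P_1,\ldots,P_z$ with a common $\gamma$-value $g$ such that for every $i\in[z]$, some cycle of $\gamma$-value $ig$ contains $P_1,\ldots,P_i$.
\end{proposition}

We need two rerouting lemmas, which are variants of arguments in~\cite{TY,GHKKO}.
A \emph{fan} from $v\notin Z$ to $Z$ consists of three paths from $v$ to $Z$ that pairwise share only $v$ and meet $Z$ only in their last vertices.
A vertex is \emph{tied} to $Z$ if it lies in $Z$ or has a fan to $Z$.

\begin{lemma}\label{lem:fan}
If there is no non-zero $Z$-path, then every path between two vertices tied to $Z$ is zero.
\end{lemma}
\begin{proof}
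Any two paths of a fan form a $Z$-path.
Thus, their values $x_1,x_2,x_3$ have pairwise sums $0$.
It follows that $2x_i=0$, and so all three paths are zero.

Let $v\notin Z$ have a fan $F=F_1\cup F_2\cup F_3$, where $F_i$ ends in $a_i$.
We show that there is no non-zero $(Z\cup\{v\})$-path.
Otherwise, choose one, say $P$, with as few edges outside $F$ as possible.
It runs from $v$ to some $a\in Z$, and we may assume that $a\notin\{a_1,a_2\}$.
For $i\in[2]$, let $u_i$ be the vertex of $F_i\cap P$ closest to $a_i$ along $F_i$.
If $u_i=v$, then $F_i\cup P$ is a non-zero $Z$-path.
So $v$, $u_1$, and $u_2$ are distinct, and we may assume that they appear on $P$ in this order.
The paths $u_2F_2a_2$, $u_2Pa$, and $u_2Pu_1F_1a_1$ form a fan, and therefore they are zero.
Hence, $vPu_2F_2a_2$ has the same value as $P$.
It has fewer edges outside $F$, because $u_2Pa$ leaves $F_2$ without passing through $v$.
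This is a contradiction.

Every vertex tied to $Z$ is also tied to $Z\cup\{v\}$.
Applying the above at most twice, we see that if $u$ and $v$ are tied to $Z$, then there is no non-zero $(Z\cup\{u,v\})$-path.
Every path between $u$ and $v$ is a concatenation of $(Z\cup\{u,v\})$-paths, and so it is zero.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $(J_a:a\in Z)$ be disjoint trees in $G$ with $a\in V(J_a)$.
If there are $n$ disjoint non-zero $Z$-paths, then there are $n$ such paths that together meet at most $3n$ of the trees.
\end{lemma}
\begin{proof}
Choose $n$ such paths with as few edges outside the trees as possible.
Suppose that $J_a$ meets the paths, but $a$ is not an end of any of them.
Let $Q_a$ be a shortest path in $J_a$ from $a$ to their union, ending in a vertex $v_a$ of the path $P$.
The vertex $v_a$ splits $P$ into two subpaths.
Each of them joins two different trees, and so has an edge outside the trees.
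By minimality, each of them forms a zero $Z$-path with $Q_a$.
Thus, both have value $-\delta(Q_a)$, and $\delta(P)=-2\delta(Q_a)$.

Suppose that another such vertex $b$ leads to the same path $P$.
Then $2\delta(Q_a)=2\delta(Q_b)$, so $\delta(Q_a)=\delta(Q_b)$, and consequently $v_aPv_b$ is zero.
The $Z$-path $Q_a\cup v_aPv_b\cup Q_b$ has value $-\delta(P)\neq0$ and fewer edges outside the trees than $P$, a contradiction.
Therefore, there are at most $n$ such vertices $a$, in addition to the $2n$ ends.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Two disjoint pairs in a linearly ordered set are either in series, nested, or crossing.
By Ramsey's theorem, there is $z_1$ such that any $z_1$ disjoint pairs, coloured by $\Gamma$, include $z$ pairs of one colour that are pairwise in the same relation.
Let
\[
h_1:=50z_1^4,\qquad n:=4h_1+3,\qquad h:=50n^4+2,\qquad q:=h_1+3,
\]
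and let $r$ be an odd integer larger than $(3n+1)(q+1)$ and $2h^2$.
Let $r^*>h$ be a wall size that suffices for $\Gamma$ and $r$ in Corollary~\ref{cor:zero}.
Choose $t>7(h+1)$ so large that Theorem~\ref{thm:wall} gives an $r^*$-wall $W$ for the tangle of Lemma~\ref{lem:tangle}.
Let $W_0\subseteq W$ be an $r$-wall whose nails are nails of $W$ and whose subdivided edges have $\gamma$-value $0$.
All coordinates below refer to $W_0$.
Let $a_j:=(2j,r)$ and $Z:=\{a_j:j\in[r]\}$.

\begin{claim}\label{clm:big}
If $\abs{X}\leq h$, then $\lrg(X)$ meets $Z$.
\end{claim}
\begin{subproof}
By the choice of $W$, some row of $W$ lies in $V(\lrg(X))\cup X$.
Every column of $W$ avoiding $X$ meets this row, and so lies in $\lrg(X)$.
Such a column exists, and hence every row of $W$ avoiding $X$ also lies in $\lrg(X)$.
Thus, at most $2h^2<\abs{Z}$ nails of $W$ are outside $\lrg(X)$.
\end{subproof}

\begin{claim}\label{clm:Zpaths}
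There are $n$ disjoint non-zero $Z$-paths.
\end{claim}
\begin{subproof}
By Theorem~\ref{thm:Wollan}, it suffices to find a non-zero $Z$-path avoiding a given set $X$ of at most $h-2$ vertices.
For each side, choose three probes of the mesh that avoid $X$.
For each of these six probes, order the windows by its feet on the corresponding side, and discard the first $h+1$.
Discard also the windows whose bodies meet $X$.
Some window $(D,U_1,Y_1,U_2,Y_2)$ remains.

Fix $j\in[2]$.
Let $y',y,y''$ be the feet on $U_j$ of the three probes $T',T,T''$ for side $j$, in their order along $U_j$.
For a vertex $v$ of a probe $T$, let $T_{\leq v}$ be the subtree formed by $v$ and all earlier vertices.
Consider the three connected subgraphs
\[
T_{\leq y},\qquad yU_jy'\cup T'_{\leq y'},\qquad yU_jy''\cup T''_{\leq y''}.
\]
They avoid $X$ and pairwise share only $y$, because each of the three subtrees meets $U_j$ only in its foot.
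Each of them meets at least $h+1$ bodies.
Let $X'$ be a set of at most two vertices other than $y$.
One of the three subgraphs avoids $X'$, and it meets a body avoiding $X\cup X'$.
Thus, $y$ lies in $\lrg(X\cup X')$, which meets $Z$ by Claim~\ref{clm:big}.
By Menger's theorem, $y$ is tied to $Z\setminus X$ in $G-X$.

We have found vertices of $Y_1$ and $Y_2$ that are tied to $Z\setminus X$ in $G-X$.
The subpath of $D$ between them is non-zero, so Lemma~\ref{lem:fan} gives the required path.
\end{subproof}

Let $J_j$ be column $j$ of $W_0$ together with the subdivided edges leading to column $j+1$, excluding their ends in column $j+1$.
These are disjoint trees with $a_j\in V(J_j)$.
By Lemma~\ref{lem:trees}, there is a set $\mathcal{P}$ of $n$ disjoint non-zero $Z$-paths avoiding $q+1$ consecutive trees $J_{j_0},\ldots,J_{j_0+q}$.
Let $\Lambda$ be the ladder formed by the parts of rows $1$ and $2$ with $2j_0-1\leq x\leq2(j_0+q)-1$ and the rungs between them.
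The rungs are at the odd values of $x$.
Let
\[
b_j:=(2j,2),\qquad Z':=\{b_j:j_0\leq j<j_0+q\},\qquad G':=G-(V(\Lambda)\setminus Z').
\]
The paths of $\mathcal{P}$ avoid $\Lambda$, and so they lie in $G'$.

\begin{claim}\label{clm:handles}
The graph $G'$ has $z_1$ disjoint non-zero $Z'$-paths.
\end{claim}
\begin{subproof}
Let $X\subseteq V(G')$ have at most $h_1$ vertices.
As $n>4h_1+2$, some $P\in\mathcal{P}$ avoids $X$ and has the property that for each of its ends $a_i$, we have $1<i<r$ and $X$ avoids $J_{i-1}\cup J_i\cup J_{i+1}$.

There are three paths from $a_i$ to row $3$ that avoid $X$ and pairwise share only $a_i$.
One follows column $i$.
The other two follow row $r$ to $a_{i-1}$ and to $a_{i+1}$, and then follow columns $i-1$ and $i+1$.
Let $X'$ be a set of at most two vertices other than $a_i$.
One of the three paths avoids $X'$.
It meets one of the rows $3,\ldots,r-1$ that avoids $X\cup X'$.
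As $q>h_1+2$, for some $b_j\in Z'$ the part of column $j$ between $b_j$ and row $r$ also avoids $X\cup X'$, and it meets that row.
All these paths lie in $G'$.
By Menger's theorem, both ends of $P$ are tied to $Z'\setminus X$ in $G'-X$.
Lemma~\ref{lem:fan} gives a non-zero $Z'$-path in $G'-X$, and the claim follows from Theorem~\ref{thm:Wollan}.
\end{subproof}

Order $Z'$ along row $2$.
By the choice of $z_1$, the paths of Claim~\ref{clm:handles} include $P_1,\ldots,P_z$ with a common $\gamma$-value $g$ whose pairs of ends are pairwise in series, pairwise nested, or pairwise crossing.
They meet $\Lambda$ only in their ends.
Let $u_l<v_l$ be the ends of $P_l$, where $u_1<\cdots<u_z$.

Fix $i\in[z]$.
If the paths are in series, join $v_l$ to $u_{l+1}$ along row $2$ for each $l<i$.
Otherwise, for each $l<i$, join $v_l$ to $v_{l+1}$ if $l$ is odd, and $u_l$ to $u_{l+1}$ if $l$ is even.
Each joining segment lies between two consecutive ends of $P_1,\ldots,P_i$, so we obtain a single path containing $P_1,\ldots,P_i$.
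Its two ends lie in $Z'$ and on no joining segment.
From each of them, follow row $2$ to the right up to the next rung, and follow this rung to row $1$.
Joining the two rungs along row $1$ closes a cycle.
Apart from $P_1,\ldots,P_i$, it consists of subdivided edges of $W_0$, and so its $\gamma$-value is $ig$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{The positive cases}

We check that the transfer theorem applies to allowable cycles.

\begin{lemma}\label{lem:gap}
If \ref{case:zero} or \ref{case:odd} of Theorem~\ref{thm:main} holds, then the allowable cycles have a gap function depending only on $\Gamma$, $A$, $\ell$, and $s$.
\end{lemma}
\begin{proof}
Label each edge $e$ by $(\gamma(e),1,\abs{e\cap S})\in\Gamma\times\ZZ\times\ZZ$.
We apply Theorem~\ref{thm:GHKOY} with $\Omega_1:=\Gamma\setminus A$, $\Omega_2:=\{0,\ldots,\ell-1\}$, and $\Omega_3:=\{0,\ldots,2s-1\}$, the last set being empty for $s=0$.
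A cycle is allowable exactly when its value is in $A^*$.

A triple $(g,u,v)$ has a multiple in $A^*$ if and only if $g\notin N$, $u\neq0$, and, when $s\geq1$, also $v\neq0$.
In case~\ref{case:zero} the first requirement is vacuous, and in case~\ref{case:odd} the third one is.
So there are at most two requirements, each saying that the triple lies outside a certain subgroup.
Both are preserved by doubling, which gives~(1).
If an element of $\gen{x,y,z}$ meets the requirements, then each requirement is met by one of $x$, $y$, and $z$.
If $x$ meets one and $y$ meets the other, then one of $x$, $y$, and $x+y$ meets both.
This gives~(2).
\end{proof}

\begin{lemma}\label{lem:local}
If \ref{case:zero} or \ref{case:odd} of Theorem~\ref{thm:main} holds, then the allowable cycles are $(c,t)$-local for some $c$ and $t$ depending only on $\Gamma$, $A$, $\ell$, and $s$.
\end{lemma}
\begin{proof}
In each case we define $\Delta$ and $\delta$, and let $\cW$ be the set of non-zero windows.
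To check~\ref{L1}, let $C$ be an allowable cycle and let $\mu$ be a weighting with $\mu[C]>c$ and $\mu[v]\leq1$ for all $v\in V(C)$.

\medskip\noindent
\textbf{Case 1.} $0\in A$.

If $s=0$, we may assume that $S=V(G)$.
Let $\Delta:=\ZZ$, $\delta(e):=\abs{e\cap S}$, and $c:=4$.
Choose an edge $e$ of $C$ with $\delta(e)>0$.
Starting from each end of the path $C-e$, take the shortest subpath $U_j$ with $\mu[U_j]\geq1$.
Then $\mu[U_j]\leq2$.
As $\mu[C]>4$, these two subpaths do not cover $V(C)$, and so they are disjoint.
The window with body $(U_1\cup U_2)+e$ and $Y_j:=V(U_j)$ is non-zero and satisfies~\ref{L1}.

For~\ref{L2}, apply Proposition~\ref{prop:cycle} to the union of the mesh with $z:=\abs{\Gamma}\cdot\max\{\ell,s\}$.
The cycle containing $P_1,\ldots,P_z$ has $\gamma$-value $zg=0$.
Each $P_i$ meets $S$, so this cycle is allowable.

\medskip\noindent
\textbf{Case 2.} $s=0$ and $N$ is a subgroup of odd index $m$.

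Let $\Delta:=\Gamma/N$, let $\delta$ be $\gamma$ modulo $N$, and let $c:=4m+2$.
As $A\cap N=\emptyset$, the cycle $C$ is non-zero.
Walk along $C$, repeatedly cutting off a shortest subpath $U$ with $\mu[U]\geq m$, and add the remainder to the last subpath.
This partitions $V(C)$ into consecutive subpaths $U^1,\ldots,U^h$ with $m\leq\mu[U^i]\leq2m+1$, where $h\geq2$.

Classify the vertices $y$ of $U^i$ by the $\delta$-value of the subpath from the first vertex of $U^i$ to $y$.
There are at most $m$ classes.
So for some class $Y^i$, the probes whose foot on $U^i$ is in $Y^i$ have weight at least~$1$.
Choose $y_i\in Y^i$.
The $\delta$-value of the forward arc of $C$ from $y_i$ to $y_{i+1}$, with indices modulo $h$, does not depend on these choices.
These $h$ values sum to $\delta(C)\neq0$, so one of them is non-zero.
The corresponding subpaths $U^i$ and $U^{i+1}$, the edge from the first to the second, and the sets $Y^i$ and $Y^{i+1}$ form a non-zero window satisfying~\ref{L1}.

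For~\ref{L2}, apply Proposition~\ref{prop:cycle} to the union of the mesh with $z:=\ell+\abs{\Gamma}$.
Since the paths $P_i$ are non-zero, we have $g\notin N$.
Hence, $ig\in A$ for some $i$ with $\ell\leq i\leq z$, and the corresponding cycle is allowable.
\end{proof}

The first part of Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:transfer} and Lemmas~\ref{lem:gap} and~\ref{lem:local}.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $\theta_k$ be given by Theorem~\ref{thm:MSW} for $kg$.
We first show by the usual tangle argument that $\varphi(1):=1$ and $\varphi(k):=2\varphi(k-1)+3\theta_k$ define a gap function.
The case $k=1$ is clear.
Let $k\geq2$, and suppose that a subgraph $G'$ has neither $k$ disjoint members nor $\varphi(k)$ vertices meeting all its members.

Consider a separation of $G'$ of order less than $\theta_k$.
Some member avoids the separator.
If both sides contain such a member, then neither side has $k-1$ disjoint members avoiding the separator.
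By induction, $2\varphi(k-1)+\theta_k$ vertices then meet all members in $G'$, a contradiction.
So exactly one side contains such a member, and we take it as the second side.
This defines a tangle, because some member avoids any three separators.
No first side contains $S\cap V(G')$, as every member meets $S$.
By Theorem~\ref{thm:MSW}, $G'$ has an $S$-rooted $kg$-grid, and hence $k$ disjoint $S$-rooted $g$-grids.
Each contains a member, a contradiction.

Next, $\cF$ is $(2,3\theta_1)$-local.
Let $\cW$ consist of the windows $(D,D,V(D),D,V(D))$ with $D$ meeting~$S$.
For~\ref{L1}, grow a connected subgraph $D$ of the member from a vertex of $S$, one vertex at a time, until $\mu[D]\geq1$.
For~\ref{L2}, consider the tangle of Lemma~\ref{lem:tangle} in the union of the mesh.
Each first side is disjoint from some body, and so misses a vertex of $S$ in this union.
Thus, Theorem~\ref{thm:MSW} gives an $S$-rooted $g$-grid, and therefore a member.
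The result follows from Theorem~\ref{thm:transfer}.
\end{proof}

\subsection{The negative cases}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let $(G_0,S_1,S_2)$ be given by Theorem~\ref{thm:NSS} for $2m+1$ and $R$.
By replacing each vertex of $S_1$ with a new pendant neighbour, we may assume that $S_1\cap S_2=\emptyset$.
Label all edges of $G_0$ by $0$.
To \emph{connect} two vertices \emph{with value $a$}, we add $m+1$ internally disjoint new paths between them, each of length $R+\ell+s$ and value $a$.
We call these paths \emph{connectors}.
As $0\notin A$, one of the following cases applies, and it defines $G$.
\begin{enumerate}[label=(\alph*)]
\item\label{negA} $s\geq1$.
Connect each pair in $S_1$ with value $0$, and let $S$ be the set of internal vertices of these connectors.
Connect each pair in $S_2$ with a fixed value $a\in A$.
\item\label{negB} $s=0$ and $N$ is not a subgroup.
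As $0\in N$ and $\Gamma$ is finite, there are $a,b\in N$ with $a+b\notin N$.
Choose $i$ with $ia+ib\in A$.
Connect each pair in $S_1$ with value $ia$ and each pair in $S_2$ with value $ib$.
\item\label{negC} $s=0$ and $N$ is a subgroup of even index.
Choose $g\notin N$ with $2g\in N$, and choose $a\in\gen{g}\cap A$.
Then $2a\in N$.
Connect each vertex of $S_1$ to each vertex of $S_2$ with value $a$.
\end{enumerate}
In \ref{negB} and~\ref{negC}, let $S:=\emptyset$.

In \ref{negA} and~\ref{negB}, an allowable cycle must use connectors of both kinds.
In~\ref{negC}, it must use an odd number of connectors.
In every case, it therefore contains a path of $G_0$ from $S_1$ to $S_2$.
Distances in $G$ are at most those in $G_0$, so there is no distance-$2$ packing of three allowable cycles.

Let $X\subseteq V(G)$ with $\abs{X}\leq m$.
Obtain $X'\subseteq V(G_0)$ from $X$ by replacing each internal vertex of a connector with the two ends of that connector.
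Since connectors are longer than $R$, we have $B_G(X,R)\cap V(G_0)\subseteq B_{G_0}(X',R)$.
As $\abs{X'}\leq2m$, no single vertex meets all paths from $S_1$ to $S_2$ in $G_0-B_{G_0}(X',R)$.
By Menger's theorem, this graph has two disjoint such paths.
If two of their ends have been connected, then one of the $m+1$ connectors between them avoids $X$, and hence avoids $B_G(X,R)$.
In \ref{negA} and~\ref{negB}, the two paths and two connectors form an allowable cycle in $G-B_G(X,R)$.
In~\ref{negC}, one path and one connector do so.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $\Gamma:=\ZZ_q$, $A:=\{r\}$, $\ell:=3$, and $s:=0$.
The order of $r$ in $\ZZ_q$ is $o:=q/\gcd(q,r)$, and $N$ consists of the elements whose order is not divisible by $o$.
If $o=1$, then $0\in A$.
If $o>1$ is a power of a prime $p$, then $N$ is a proper subgroup whose index is a power of $p$.
If $o$ has two distinct prime divisors, then $r$ is the sum of its primary components, which all lie in $N$, and so $N$ is not a subgroup.
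Thus, \ref{case:zero} or~\ref{case:odd} holds exactly when $o$ is $1$ or a power of an odd prime.
In this case, we apply Theorem~\ref{thm:main} with all labels equal to $1$.

Otherwise, take the labelled graph $G$ from Theorem~\ref{thm:main} for $2m$ and $R$.
Obtain $G'$ by replacing each edge with a path whose length lies in $[q]$ and is congruent to the label.
The cycles of $G'$ of length $r$ modulo $q$ correspond to the allowable cycles of $G$, so no three of them form a distance-$2q$ packing.
Given at most $m$ vertices of $G'$, replace each subdividing vertex with the two ends of its edge.
Some allowable cycle of $G$ is at distance more than $R$ from the resulting set.
Its subdivision is at distance more than $R$ in $G'$ from the given vertices.
As $m$ and $R$ are arbitrary, the property fails for $k=3$ and $d=2q$.
\end{proof}

\section{Open problems}\label{sec:last}

The transfer theorem preserves polynomial bounds.
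For instance, the gap function of Bruhn, Joos, and Schaudt~\cite{BJS} gives a polynomial number of balls for $S$-cycles of length at least $\ell$, for each fixed~$\ell$.
However, the degree is large.
For long cycles, the optimal order $k\log k$ is known~\cite{CDJKMMS}, and we expect the same order in general.

\begin{conjecture}
In the positive cases of Theorem~\ref{thm:main}, one can take $f(k)=\mathcal{O}(k\log k)$ with balls of radius $\mathcal{O}(d)$.
\end{conjecture}

Our counterexamples need $d\geq2$, and our positive results need radius larger than $d$.
So the classification for induced packings, in the form studied in~\cite{AGHK,AK,AJKLP}, may be different.

\begin{problem}
For which $r$ and $q$ is there a function $f$ such that every graph has either an induced packing of $k$ cycles of length $r$ modulo $q$, or at most $f(k)$ vertices whose closed neighbourhood meets all such cycles?
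\end{problem}

Finally, Reed~\cite{Reed} proved a half-integral Erd\H{o}s--P\'{o}sa theorem for odd cycles, and such a theorem holds for every residue class~\cite{GHKKO}.
We do not know whether it has a far-apart version.

\begin{problem}
Are there functions $f$ and $g$ such that every graph has either $k$ odd cycles with each ball of radius $d$ meeting at most two of them, or at most $f(k)$ balls of radius $g(d)$ meeting all odd cycles?
\end{problem}

\end{document}
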